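# Mean Response Function of an Irregular Oscillator at Infinite Energy Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of the two-dimensional quartic oscillator to a probe of large momentum transfer $q$ is determined for all couplings $0<k<1$. The response is averaged over a window of couplings, which may shrink almost as fast as $q^{-1/2}$. An asymptotic formula for this mean is proved at each energy, with no energy smoothing and hence no restriction to times of the order of the Ehrenfest time. The intermediate structure found numerically by Aiba and Suzuki exists for every such coupling, and its line shape is obtained explicitly. Its contrast, however, decreases exactly as $q^{-1/4}$. A transversely focused probe restores a contrast of order one, and its mean response is proved to follow Heller's scar envelope at infinite resolution.

## I. Introduction

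Transition strengths of a classically chaotic system fluctuate from level to level, while their mean is modulated by short periodic orbits [1]. For a wave packet placed on an unstable orbit, this modulation is described by the theory of scars [2–4]. The linearized motion gives a smooth spectral envelope, and the late recurrences are treated by a statistical model [3,5].

Apart from exactly solvable models, the rigorous periodic-orbit results known to us for chaotic systems cut the late recurrences off. They hold for bounded times [6], or for times of order $|\log\hbar|$ [7,8], as do the recent advances of Refs. [9,10]. The corresponding energy resolution is far coarser than the level spacing.

Aiba and Suzuki [11] computed the response of a coupled quartic oscillator to the probe $e^{iqx}$ for $q\le50$. They found regularly spaced peaks inside the quasielastic bump, even at a coupling for which the level statistics is chaotic. They attributed this intermediate structure to the periodic orbits on the axes, using a width-to-spacing criterion that is independent of the energy. Its size, shape and fate at large $q$ were left undetermined. The $1/q$ expansion of the response of confined systems [12] does not settle these questions, because it describes only the smooth bump.

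The purpose of this paper is to determine the structure without cutting off the late recurrences. The coupling term $x^2y^2$ has a definite sign, and the axial orbits are the only trajectories on which it vanishes identically. An average over the coupling can be converted into a small imaginary part of the coupling. This absorbs the waves that leave the axes and spares those that remain, and the resulting damped problem can be solved for all times.

The exchange of an average for an imaginary part is familiar from the Lloyd model and from spectral averaging [13]. The reduction to the neighborhood of an orbit is a form of the boundary-layer method [14]. Their combination gives the mean response at each energy, with an error bound and with no assumption on the global classical motion.

Section II collects the properties of the model. In Sec. III we state the results, calculate the Green function, and apply it to the plane-wave probe, to a focused probe, and to a fixed coupling. Section IV is a summary.

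## II. Ingredients of the Model

With $\hbar=1$, the Hamiltonian is

$$H_k=\tfrac12(p_x^2+p_y^2)+\tfrac12(x^4+y^4)-kx^2y^2. \tag{1}$$

The real part of $k$ lies in a fixed compact interval $K\subset(0,1)$, which may contain both values $0.2$ and $0.6$ of Ref. [11]. We take $q$ large and write

$$\varepsilon=q^{-1/2},\qquad L=\log q .$$

Positive constants $c,C$ are independent of $q$, $k$ and the energy. A quantity is called negligible if it is $O(q^{-N})$ for every $N$.

The real part of the potential is at least $c(x^2+y^2)^2$, and $H_k$ is an analytic family with compact resolvent [15]. For real $k$ the ground state $\psi_k$ is simple, positive, even in $x$ and $y$, and symmetric under their exchange. It continues analytically to a complex neighborhood of $K$. By elliptic regularity it takes values in the Schwartz space.

We first consider the orbit on the $x$ axis with energy $q^2/2$. It is $x=q^{1/2}X(\theta)$, where $\theta=q^{1/2}t$, $\dot X^2+X^4=1$, $X(0)=0$ and $\dot X(0)=1$. The function $X^2$ has period $\varpi=\Gamma(\frac14)^2/\sqrt{8\pi}\simeq2.622$. Small transverse displacements obey

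$$\ddot Y=2kX^2(\theta)\,Y. \tag{2}$$

As observed by Yoshida [16], this equation is hypergeometric in the variable $X^4$. Put $\nu=\sqrt{1-8k}$ and $a_\pm=(1\pm\nu)/8$. Up to the turning point $\theta=\varpi/2$, the fundamental solutions are

$$Y_1={}_2F_1(a_+,a_-;\tfrac34;X^4),\qquad Y_2=X\,{}_2F_1(a_++\tfrac14,a_-+\tfrac14;\tfrac54;X^4).$$

At the turning point, Gauss's connection formula gives

$$Y_1=\frac{\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac12+a_+)\Gamma(\frac12+a_-)},\quad 
\dot Y_1=\frac{4\sqrt\pi\,\Gamma(\frac34)}{\Gamma(a_+)\Gamma(a_-)},\quad 
Y_2=\frac{\sqrt\pi\,\Gamma(\frac54)}{\Gamma(1-a_+)\Gamma(1-a_-)}. \tag{3}$$

Equation (2) is symmetric about the turning point. Its transfer matrix $M$ over $[0,\varpi]$ therefore has both diagonal elements equal to $1+2Y_2\dot Y_1$, and its lower left element is $2Y_1\dot Y_1$. The reflection and duplication formulas for $\Gamma$ then yield

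$$M^n=\begin{pmatrix}\cosh n\mu&\alpha^{-1}\sinh n\mu\\ \alpha\sinh n\mu&\cosh n\mu\end{pmatrix}, \tag{4}$$

$$\cosh\mu=\sqrt2\cos\frac{\pi\nu}4,\qquad 
\alpha\sinh\mu=\frac{2\sqrt2\,\Gamma(\frac34)^2}{\Gamma(\frac{1+\nu}4)\Gamma(\frac{1-\nu}4)}. \tag{5}$$

The first relation is Yoshida's. Both $\mu$ and $\alpha$ are positive and analytic for $k>0$. The Lyapunov exponent at $E=1/2$ is $\mu/\varpi$, which equals $0.424$ for $k=0.2$ and $0.725$ for $k=0.6$. These values are smaller than the numerical estimates $0.53$ and $0.92$ of Ref. [11].

We next consider the quantum motion along the axis. Let $u_m(x)$ be the normalized even eigenfunctions of $H_x=\frac12(p_x^2+x^4)$, with $u_m(0)>0$ and eigenvalues $e_m$. Define

$$\phi(E)=\tfrac23\varpi(2E)^{3/4}-\tfrac\pi2,\qquad \phi_0=\phi(q^2/2),\qquad \xi_m=\frac{\varepsilon(2\pi m-\phi_0)}{\varpi}. \tag{6}$$

The Bohr–Sommerfeld rule reads $\phi(e_m)\simeq2\pi m$, and the effective Planck constant is $h=q^{-3/2}$.

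We use the semiclassical action-angle theorem [17]. It states that, near a regular closed energy curve and up to $O(h^\infty)$, a one-dimensional Hamiltonian is conjugate to a function of $-ih\partial_\theta$. The conjugation is by a Fourier integral operator that quantizes the action-angle map. Together with Egorov's theorem [18] and the WKB form of $u_m$, it gives the following relations, uniformly for $|\xi_m|\le q^{1/2}$ and with $I_m=\xi_m/q$:

$$e_m\sim q^2\Big[\tfrac12\big(1+\tfrac32I_m\big)^{4/3}+\sum_{l\ge2}h^le^{(l)}(I_m)\Big], \tag{7}$$

$$x^2u_m=q\sum_nb_n(I_m;h)\,u_{m+n}+\text{negligible}, \tag{8}$$

$$u_m(x)=\sqrt{\frac{2\varepsilon}{\varpi}}\Big[\cos\big((q+\xi_m)x\big)+O\Big(\frac{(1+|\xi_m|)^2(1+|x|)^5}{q}\Big)\Big],\quad |x|\le\tfrac12q^{1/2}. \tag{9}$$

Here the $e^{(l)}$ are smooth. The $b_n$ are the Fourier coefficients of a smooth $\varpi$-periodic symbol $b\sim\sum_lh^lb^{(l)}(\theta,I)$, with $b^{(0)}(\theta,0)=X^2(\theta)$. The convention $u_m(0)>0$ places $\theta=0$ at $x=0$.

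Finally, we need one global estimate. For $0<\operatorname{Im}k\le1$, $\operatorname{Im}z\ge0$ and $\operatorname{Re}z\le2q^2$,

$$\|(H_k-z)^{-1}\|\le \frac{Cq^4}{\operatorname{Im}k}. \tag{10}$$

To prove it, let $\|u\|=1$ and $r=\|(H_k-z)u\|$. We may assume $r\le1$. The imaginary and real parts of $\langle u,(H_k-z)u\rangle$ give

$$\operatorname{Im}k\,\|xyu\|^2\le r,\qquad \|\nabla u\|\le Cq .$$

The probability in the strip $|x|<a$ is at most $2a\|u\|\|\partial_xu\|\le Caq$, and the same holds for $|y|<a$. For $a=c/q$, at least half of the probability lies outside both strips. Hence $\|xyu\|^2\ge a^4/2$ and $r\ge cq^{-4}\operatorname{Im}k$. Since the spectrum is discrete, Eq. (10) follows.

## III. Response Functions

For a probe $Q$ we write the response as a function of the final energy,

$$W(k,E)=\sum_jS_j\,\delta(E-E_j),\qquad S_j=|\langle j|Q|\psi_k\rangle|^2. \tag{11}$$

Fix a smooth probability density $\rho_1$ of compact support and a number $\delta>0$. We average with a weight

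$$\rho(k)=\frac1\Delta\,\rho_1\Big(\frac{k-k_0}\Delta\Big),\qquad q^{-1/2+\delta}\le\Delta\le1, \tag{12}$$

supported in $K$. Each analytic eigenvalue branch has $dE_j/dk=-\langle j|x^2y^2|j\rangle<0$, and only finitely many branches meet a bounded energy interval. The mean response is therefore a smooth function,

$$\overline W(E)=\int\rho(k)\,W(k,E)\,dk=\sum_j\frac{\rho(k)\,S_j(k)}{|dE_j/dk|}\bigg|_{E_j(k)=E}. \tag{13}$$

It involves only eigenstates whose energy is exactly $E$.

Let $\hat f_p(y)=(2\pi)^{-1/2}\int e^{-ipx}f(x,y)\,dx$ denote the partial Fourier transform. We put

$$p=\frac{E-q^2/2}{q},\qquad J(p)=\int|\hat\psi_p(y)|^2dy,\qquad J_0(p)=|\hat\psi_p(0)|^2 . \tag{14}$$

Thus $p$ is the scaling variable of the quasielastic peak and $J$ is the Compton profile. The dependence of $\psi,J,J_0,\mu,\alpha$ on $k$ is understood. Equations (15), (18) and (20) below hold uniformly for $0\le E\le q^2$.

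**Result 1.** *For the symmetrized probe $\tilde Q_q=\frac12(\cos qx+\cos qy)$ of Ref. [11],*

$$4q\,\overline W(E)=\int\rho(k)\Big[J(p)+q^{-1/4}J_0(p)\,F\big(\phi(E)\big)\Big]dk+O(q^{-1/2}\log^2q), \tag{15}$$

*where*

$$F(\phi)=\sqrt{\frac{8\pi}\alpha}\;\sum_{n=1}^\infty\frac{\cos(n\phi+\pi/4)}{\sqrt{\sinh n\mu}}. \tag{16}$$

**Result 2.** *For fixed $\beta>0$ and the focused probe*

$$\tilde Q_{q,\beta}=\tfrac12\big(e^{-\beta\sqrt q\,y^2/2}\cos qx+e^{-\beta\sqrt q\,x^2/2}\cos qy\big), \tag{17}$$

*one has, with principal square roots,*

$$4q^{5/4}\,\overline W(E)=\sqrt{\frac\pi\beta}\int\rho(k)\,J_0(p)\sum_{n=-\infty}^\infty\frac{e^{in\phi(E)}}{\sqrt{\cosh n\mu+\frac i2\big(\frac\beta\alpha-\frac\alpha\beta\big)\sinh n\mu}}\,dk+O(q^{-1/2}\log^2q). \tag{18}$$

The expressions averaged in Eqs. (15) and (18) have bounded second derivatives in $k$. If $\rho_1$ is even and $\Delta\le q^{-1/4}$, each average may therefore be replaced by the value at $k_0$.

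The same calculation gives a statement for a single coupling at finite resolution. Let $g$ be real, even, smooth and supported in $[-1,1]$, with $g(0)=1$. Put $\check g(\omega)=(2\pi)^{-1}\int g(\tau)e^{i\omega\tau}d\tau$ and

$$W_\ell(k,E)=\sum_jS_j\,\varepsilon\ell\,\check g\big(\varepsilon\ell(E-E_j)\big). \tag{19}$$

**Result 3.** *For the probe $\tilde Q_q$ and each $\delta>0$, there is $c>0$ such that, for every $k\in K$ and $1\le\ell\le c\log q$,*

$$4q\,W_\ell(k,E)=J(p)+q^{-1/4}J_0(p)\,F_\ell\big(\phi(E)\big)+O(q^{-1/2+\delta}). \tag{20}$$

*Here $F_\ell$ is the series (16) with its $n$th term multiplied by $g(n\varpi/\ell)$. Moreover, for bounded $p$ and bounded $r>0$,*

$$\max_jS_j\le\frac{C}{\sqrt q\,\log q},\qquad 4\sqrt q\sum_{E\le E_j<E+r\sqrt q}S_j=rJ(p)+O\Big(\frac1{\log q}\Big). \tag{21}$$

### A. Reduction to the Axial Orbit

Consider functions $w(\theta,y)$ with $w(\theta+\varpi,y)=e^{-i\phi_0}w(\theta,y)$, normed in $L^2$ over one period. The operator $\xi=-i\varepsilon\partial_\theta$ has eigenvalues $\xi_m$ and eigenfunctions $\varpi^{-1/2}e^{i\xi_m\theta/\varepsilon}$. Let $\mathcal V$ send the $m$th eigenfunction to $u_m(x)$ if $|\xi_m|\le q^{1/2}$, and to zero otherwise. It does not act on $y$.

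We define

$$\mathcal K=\xi+B(\theta),\qquad B(\theta)=\tfrac12(\varepsilon p_y)^2-kX^2(\theta)\,y^2, \tag{22}$$

together with the norms

$$|\chi|_s=\sum_{a+b\le s}\|y^a(\varepsilon p_y)^b\chi\|,\qquad \|w\|_s=\sum_{a+b+2d\le s}\|y^a(\varepsilon p_y)^b\xi^dw\|$$

for functions $\chi(y)$ and $w(\theta,y)$, respectively. Replacing $\xi$ by $\mathcal K$ in the second norm gives an equivalent norm, uniformly in $\varepsilon$.

Write $H_k=H_x+\frac12p_y^2+\frac12y^4-kx^2y^2$. Insert Eqs. (7) and (8), and expand by Taylor's formula in $\xi/q$ and $h$. For each $N$ this gives an index $s$ and an operator $R$ such that

$$\big\|H_k\mathcal Vw-\mathcal V\big(\tfrac12q^2+q\mathcal K+R\big)w\big\|\le Cq^{-N}\|w\|_s. \tag{23}$$

The operator $R$ is a polynomial in $y$ and $\xi$ that begins with

$$\tfrac14\xi^2+\tfrac12y^4-k\,\partial_Ib^{(0)}(\theta,0)\,y^2\xi .$$

Its coefficients are periodic in $\theta$ and bounded with all derivatives, uniformly in $q$. The Taylor remainders and the effect of the cutoff in $\mathcal V$ are controlled by high moments of $\xi$ and $y$. There is a fixed $s_R$ such that $\|Rw\|_s\le C_s\|w\|_{s+s_R}$ for all $s$.

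To treat both probes together, we call a family $f(x,y)$ *admissible* if it is even in $x$ and all the norms $\|x^ap_x^{a'}y^b(\sqrt\varepsilon\,p_y)^{b'}f\|$ are bounded as $q\to\infty$. With $\sigma$ the exchange of $x$ and $y$, put

$$\Phi_f=f\cos qx,\qquad \Psi_f=\tfrac12(1+\sigma)\Phi_f. \tag{24}$$

In particular $\tilde Q_q\psi=\Psi_\psi$. Define

$$w=\sqrt2\,\mathcal V^*\Phi_f,\qquad w_0(\theta,y)=\varepsilon^{-1/2}\sum_ne^{in\phi_0}f\Big(\frac{\theta+n\varpi}\varepsilon,y\Big). \tag{25}$$

Then, for every $s$,

$$\sqrt2\,\Phi_f=\mathcal Vw+\text{negligible},\qquad \|w-w_0\|_s=O(\varepsilon^{3/2}). \tag{26}$$

To see this, note first that

$$(H_x-q^2/2)^ne^{\pm iqx}f=e^{\pm iqx}(H_x\pm qp_x)^nf=O(q^n).$$

For any $\delta'>0$, the components of $\Phi_f$ with $|\xi_m|>q^{\delta'}$ are therefore negligible, with all their moments. The same holds for $w_0$, whose $m$th Fourier coefficient is $(2\pi\varepsilon/\varpi)^{1/2}\hat f_{\xi_m}$.

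For the remaining $O(q^{\delta'}/\varepsilon)$ values of $m$, Eq. (9) shows that the coefficient of $w$ equals that of $w_0$ up to $O(\varepsilon^{1/2}q^{-1+2\delta'})$. Thus $\|w-w_0\|_s=O(q^{-1+C_s\delta'})$. Taking $\delta'$ small gives Eq. (26).

### B. Transverse Motion with Damping

We consider two cases, both with $\operatorname{Re}z\le2q^2$:

$$\text{(I)}\ \ \operatorname{Im}k=\varepsilon,\ \operatorname{Im}z=0;\qquad\quad \text{(II)}\ \ \operatorname{Im}k=0,\ \operatorname{Im}z=\Lambda/\varepsilon. \tag{27}$$

In case (II), $\Lambda$ is a large constant to be chosen below. In case (I) we set $\Lambda=0$.

Let $U(\theta,\theta')$, for $\theta\ge\theta'$, be the propagator of $i\varepsilon\partial_\theta\chi=B(\theta)\chi$, and put $U=U(\varpi,0)$. It is unitary in case (II). In case (I) it is a contraction, because $\partial_\theta\|\chi\|^2=-2X^2\|y\chi\|^2$.

Since $B$ is quadratic, Mehler's formula applies in both cases [19]. By Eq. (4), the kernel of $U^n$ is

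$$U^n(y,y')=\Big(\frac{\alpha}{2\pi i\varepsilon\sinh n\mu}\Big)^{1/2}\exp\Big\{\frac i{4\varepsilon}\big[A_n^+(y+y')^2+A_n^-(y-y')^2\big]\Big\}, \tag{28}$$

where $A_n^\pm=\alpha[\tanh(n\mu/2)]^{\pm1}$. For real $k>0$, Eq. (2) has no conjugate points, so the root is the principal one. It is continued analytically in $k$. The numbers $A_n^\pm$ and their inverses are bounded uniformly in $n\ge1$.

We claim that, for $\tau\ge0$,

$$e^{-\Lambda\tau}\,|U(\theta,\theta-\tau)\chi|_s\le C_s\,\kappa(\tau)\,|\chi|_s,\qquad \kappa(\tau)=\min\big(1,\varepsilon^{-1/2}e^{-c\tau}\big). \tag{29}$$

In case (I) this holds for all $s$. In case (II) it holds up to any prescribed $s$, provided $\Lambda$ is large enough.

Moving $y$ or $\varepsilon p_y$ to the right of the propagator replaces it by its classical image under Eq. (2). This image is linear in $y$ and $\varepsilon p_y$, so

$$|U(\theta,\theta-\tau)\chi|_s\le C_se^{Cs\tau}|\chi|_s .$$

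This proves case (II), and also case (I) for $\tau\le3\varpi$.

For longer times in case (I), let $Y_\pm$ solve Eq. (2) with $Y_\pm(0)=1$ and $Y_\pm(n\varpi)=\pm1$. Equation (4) and an integration by parts give

$$2A_n^\pm=\big[\overline{Y}_\pm\dot Y_\pm\big]_0^{n\varpi}=\int_0^{n\varpi}\big(|\dot Y_\pm|^2+2kX^2|Y_\pm|^2\big)\,d\theta .$$

The integral of $X^2|Y|^2$ over the first period is a positive definite form in $(Y(0),\dot Y(0))$. It follows that $\operatorname{Im}A_n^\pm\ge c\varepsilon$ for all $n$. Therefore

$$|U^n(y,y')|\le C\varepsilon^{-1/2}e^{-cn}e^{-c(y^2+y'^2)},$$

and the Hilbert–Schmidt norm gives $\|U^n\|\le C\varepsilon^{-1/2}e^{-cn}$.

A single period also controls all the moments. Since $c\le\operatorname{Im}A_1^\pm/\varepsilon\le C$, the kernel of $y^a(\varepsilon p_y)^bU$ is $\varepsilon^{-1/2}e^{iS/\varepsilon}$ times an amplitude bounded in the Schwartz space. Here $S(y,y')$ is a real quadratic form with $|\partial_y\partial_{y'}S|\ge c$. Writing the amplitude as a Fourier integral expresses this operator as an integral of unitary operators, with bounded total weight. Hence $|U\chi|_s\le C_s\|\chi\|$.

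Now divide an interval of length $\tau>3\varpi$ into $n\ge2$ whole periods and two end pieces. In order of time, use the contraction property on the first piece, the bound on $\|U^{n-1}\|$, the one-period moment bound, and the short-time bound on the last piece. This proves Eq. (29).

With $\tilde p=(z-q^2/2)/q$, the equation $(\mathcal K-\tilde p)\mathcal Gv=v$ is solved by

$$(\mathcal Gv)(\theta)=\frac i\varepsilon\int_0^\infty e^{i\tilde p\tau/\varepsilon}\,U(\theta,\theta-\tau)\,v(\theta-\tau)\,d\tau. \tag{30}$$

The operator $\mathcal G$ commutes with $\mathcal K$, and $\int_0^\infty\kappa\,d\tau=O(L)$. For arbitrary $v$, and for $w$ as in Eq. (25), we obtain

$$\|\mathcal Gv\|_s\le C\varepsilon^{-1}L\|v\|_s,\qquad \|\mathcal Gw\|_s+\|\mathcal G^*w\|\le C\varepsilon^{-1/2}L. \tag{31}$$

The first bound is immediate from Eq. (29). For the second, note that $w_0$ is concentrated in a $\theta$ interval of length $\varepsilon$, so that

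$$\int_0^\varpi|\mathcal K^dw_0(\theta)|_s\,d\theta=O(\varepsilon^{1/2}).$$

Summing Eq. (30) period by period, with $\sum_{n\ge0}\kappa(n\varpi)=O(L)$, gives the second bound for $w_0$. The adjoint is treated in the same way. Equation (26) and the first bound then transfer the estimate to $w$.

### C. The Green Function

Let $f$ and $f'$ be admissible, and put $p=\operatorname{Re}\tilde p$ and $\zeta=\exp(i\phi_0+i\varpi\tilde p/\varepsilon)$. We show that, in both cases (27),

$$4q\,\langle\Psi_{f'},(H_k-z)^{-1}\Psi_f\rangle=\int\frac{\langle\hat f'_t,\hat f_t\rangle}{t-p-i0}\,dt+2\pi i\sum_{n\ge1}\zeta^n\langle\hat f'_p,U^n\hat f_p\rangle+O(\varepsilon L^2). \tag{32}$$

Take $N=10$ in Eq. (23) and put $T=\varepsilon^2R\,\mathcal G$. By Eq. (31), $T$ is of order $\varepsilon L$, with a fixed loss in the index $s$. The function

$$v=\mathcal G\sum_{l=0}^{20}(-T)^lw$$

satisfies $(\mathcal K-\tilde p+\varepsilon^2R)v=w+T^{21}w$. Only finitely many norms occur in this construction, and we choose $\Lambda$ in case (II) to accommodate them.

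Equations (23) and (26) give

$$(H_k-z)\,q^{-1}\mathcal Vv=\sqrt2\,\Phi_f+O(q^{-10}).$$

The norm of the exact resolvent is $O(q^{9/2})$. This follows from Eq. (10) in case (I) and from self-adjointness in case (II). Hence

$$(H_k-z)^{-1}\sqrt2\,\Phi_f=q^{-1}\mathcal Vv+O(q^{-5}).$$

In this step the crude bound (10) takes the place of any information about the motion away from the axis.

The operator $\frac12(1+\sigma)$ is an orthogonal projection that commutes with $H_k$. The left side of Eq. (32) is therefore

$$\langle w',v\rangle+\sqrt2\,\langle\sigma\Phi_{f'},\mathcal Vv\rangle+O(q^{-4}),$$

where $w'$ corresponds to $f'$. Up to a negligible part, $\sigma\Phi_{f'}$ has $|\varepsilon p_y|\ge\frac12q^{1/2}$. The exchange term is thus $O(q^{-2}\|v\|_4)=O(\varepsilon)$.

By Eq. (31), the terms of $\langle w',v\rangle$ with $l\ge1$ contribute at most

$$\|\mathcal G^*w'\|\sum_{l=1}^{20}\|T^lw\|\le C\,(\varepsilon^{-1/2}L)\,(\varepsilon^{3/2}L)=C\varepsilon L^2 .$$

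In the term $l=0$, replacing $w,w'$ by $w_0,w_0'$ costs $O(\varepsilon L)$. Unfolding the sums in Eq. (25) gives

$$\langle w_0',\mathcal Gw_0\rangle=i\sum_n\zeta^n\iint e^{i\tilde p(x-x')}\big\langle f'(x,\cdot),U(\varepsilon x,\varepsilon x'-n\varpi)f(x',\cdot)\big\rangle\,dx\,dx', \tag{33}$$

where the domain of integration is $\varepsilon(x-x')+n\varpi>0$.

By Eq. (29), the region where $|x|$ or $|x'|$ exceeds $\varpi/4\varepsilon$ is negligible. In the remaining region only $n\ge0$ occurs, with the condition $x>x'$ for $n=0$.

For $|\theta|\le\varepsilon\max(|x|,|x'|)$ we have $X^2(\theta)\le\varepsilon^2(x^2+x'^2)$. Admissibility then shows that $B(\theta)f$ and $B(\theta)^*f'$ are $O(\varepsilon)$, up to polynomial weights that are absorbed by the decay of $f$ and $f'$. Differentiate the propagator with respect to its two end times, and move these times to $0$ and $-n\varpi$. This replaces the propagator by $U^n$, with an error $O(\varepsilon\kappa(n\varpi))$ in the $n$th term.

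Replacing $\tilde p$ by $p$ in $e^{i\tilde p(x-x')}$ has the same cost. These errors sum to $O(\varepsilon L)$. The $x$ and $x'$ integrals are now Fourier transforms, and Eq. (32) follows.

### D. Response to the Probe $\tilde Q_q$

Define

$$G(k,z)=\int(Q\psi_k)\,(H_k-z)^{-1}(Q\psi_k)\,dx\,dy .$$

No complex conjugate is taken, so $G$ is analytic in $k$. For real $k$ the function $Q\psi_k$ is real. Since the function (13) is continuous,

$$\overline W(E)=\lim_{\eta\downarrow0}\frac1\pi\operatorname{Im}\int\rho(k)\,G(k,E+i\eta)\,dk .$$

We move the $k$ integration off the real axis by the standard finite Taylor extension [20],

$$\rho_\gamma(k)=\sum_{l=0}^N\frac{(i\gamma)^l}{l!}\,\rho^{(l)}(k).$$

The Cauchy–Riemann equation and an integration by parts give

$$\frac d{d\gamma}\int\rho_\gamma(k)\,G(k+i\gamma,z)\,dk=-i\,\frac{(i\gamma)^N}{N!}\int\rho^{(N+1)}(k)\,G(k+i\gamma,z)\,dk .$$

By Eqs. (10) and (12), the total change between $\gamma=0$ and $\gamma=\varepsilon$ is at most

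$$Cq^4\varepsilon^N\Delta^{-N-1}\le Cq^{9/2-N\delta},$$

uniformly in $\eta$. Taking $N$ large and then $\eta\to0$, we find

$$\overline W(E)=\frac1\pi\operatorname{Im}\int\rho_\varepsilon(k)\,G(k+i\varepsilon,E)\,dk+O(q^{-3}). \tag{34}$$

This identity holds for both probes. Its integrand belongs to case (I).

For $\tilde Q_q$ we use Eq. (32) with $f=\psi_{k+i\varepsilon}$ and $f'=\bar f$. The quadratic phase in Eq. (28) is uniformly nondegenerate and has a nonnegative imaginary part. Also $A_n^+A_n^-=\alpha^2$. The stationary phase formula for quadratic phases [20] therefore gives, uniformly in $n$ and $p$,

$$\langle\hat f'_p,U^n\hat f_p\rangle=\Big(\frac{2\pi i\varepsilon}{\alpha\sinh n\mu}\Big)^{1/2}\Big[\overline{\hat f'_p(0)}\,\hat f_p(0)+O(\varepsilon)\Big]. \tag{35}$$

The resulting series converges geometrically, as does its derivative in $k$. We may thus evaluate $\psi,\alpha,\mu$ at the real coupling, with an error $O(\varepsilon)$.

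Next, $|\zeta-e^{i\phi(E)}|\le C\varepsilon p^2$, while $J_0(p)$ decreases rapidly. We may thus also replace $\zeta$ by $e^{i\phi(E)}$. The outcome is

$$4q\,G(k+i\varepsilon,E)=\mathcal A(k)+O(\varepsilon L^2),$$

$$\mathcal A(k)=\int\frac{J(t)\,dt}{t-p-i0}+2\pi i\,J_0(p)\sum_{n\ge1}\Big(\frac{2\pi\varepsilon}{\alpha\sinh n\mu}\Big)^{1/2}e^{in\phi(E)+i\pi/4}. \tag{36}$$

The phase $\phi(E)$ does not depend on $k$, so $\mathcal A$ and $\partial_k\mathcal A$ are bounded. Moreover $\int|\rho_\varepsilon|\,dk=O(1)$. After one integration by parts, each term of $\rho_\varepsilon$ with $l\ge1$ contributes $O(\varepsilon^l\Delta^{1-l})=O(\varepsilon)$ to $\int\rho_\varepsilon\mathcal A\,dk$. We may therefore replace $\rho_\varepsilon$ by $\rho$, and taking the imaginary part proves Result 1.

The second term of Eq. (15) is the intermediate structure. Its period near the quasielastic peak is $2\pi\sqrt q/\varpi$. Since $\psi>0$, we have $J_0(0)>0$, and the first harmonic of $F$ has the same phase for every $k$. The term therefore survives the average, and the exponent $1/4$ is exact. The phase $\pi/4$ makes the peaks asymmetric, unlike the Lorentzian peaks associated with a simple exponential decay.

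The fading has a classical origin. The probe leaves the transverse width of the ground state unchanged. On its first return, a trajectory displaced by $y$ has acquired the transverse momentum $\sqrt q\,y\,\alpha\sinh\mu$. Only a strip of width $q^{-1/4}$ then adds coherently to the overlap with the initial state. The Lyapunov exponent governs the ratio of successive recurrences, but it does not fix the size of the first one.

There is no conflict with the strong peaks seen in Ref. [11]. At $k=0.6$ and $q=50$, the coefficient of $J_0$ in the first harmonic of Eq. (15) is still about $1.3$.

### E. Response to the Probe $\tilde Q_{q,\beta}$

The focused probe selects just the coherent strip. We have $\tilde Q_{q,\beta}\psi=\varepsilon^{1/4}\Psi_f$, where

$$f=\chi\psi,\qquad \chi(y)=\varepsilon^{-1/4}e^{-\beta y^2/2\varepsilon}.$$

This family is admissible. Since $\psi$ is even in $y$, we have $\hat f_p=\hat\psi_p(0)\chi+O(\varepsilon)$ in $L^2$. The error decreases rapidly in $p$, together with its $p$ derivatives. Since $\sum_n\|U^n\|=O(L)$ in case (I), its effect on Eq. (32) is $O(\varepsilon L)$.

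A Gaussian integration with the kernel (28) gives

$$\langle\chi,U^n\chi\rangle=\sqrt{\frac\pi\beta}\,\Big[\cosh n\mu+\frac i2\Big(\frac\beta\alpha-\frac\alpha\beta\Big)\sinh n\mu\Big]^{-1/2}. \tag{37}$$

This again decreases geometrically in $n$. Using it in place of Eq. (35), with the remaining steps unchanged, proves Result 2.

For $\beta=\alpha$, the sum in Eq. (18) is $\sum_ne^{in\phi}/\sqrt{\cosh n\mu}$. This is Heller's envelope [2,3], and its form for a mismatched Gaussian is also known [4]. There it is derived from the linearized short-time motion. Result 2 shows that, for the mean over the coupling, all the other recurrences together contribute only $O(q^{-1/2}\log^2q)$, including those beyond the Heisenberg time.

### F. Response at a Fixed Coupling

To prove Result 3, write

$$g(\tau/\ell)\,e^{\Lambda\tau}=\int m(\omega)e^{i\omega\tau}d\omega .$$

For every $N$ we have $|m(\omega)|\le C_Ne^{\Lambda\ell}(1+|\omega|)^{-N}$. For real $k$ and $\operatorname{Im}z>0$,

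$$G(k,z)=i\varepsilon\int_0^\infty\sum_jS_j\,e^{i\varepsilon(z-E_j)\tau}d\tau .$$

It follows that

$$W_\ell(k,E)=\frac1\pi\operatorname{Im}\int m(\omega)\,G\Big(k,E+\frac{\omega+i\Lambda}\varepsilon\Big)d\omega. \tag{38}$$

The range $|\omega|>1/\varepsilon$ is negligible. Elsewhere we use Eq. (32) in case (II). The shift of $p$ by $\varepsilon\omega$ changes the integral and the scalar products in Eq. (32) by $O(\varepsilon|\omega|)$. The factor $\zeta^n$ is multiplied by $e^{(i\omega-\Lambda)n\varpi}$, which integrates against $m$ to $g(n\varpi/\ell)$.

Equation (35) now gives Eq. (20) with an error $O(\varepsilon L^2e^{\Lambda\ell})$. This has the stated size if $c<\delta/\Lambda$.

For Eq. (21), choose $\check g\ge0$, $\delta=1/4$ and $\ell=c\log q$. Equation (20) gives $W_\ell\le C/q$. By positivity, every interval of length $\sqrt q/\ell$ below $q^2$ carries a strength of at most $C/(\ell\sqrt q)$. The strength above $q^2$ is negligible, because $(H_k-q^2/2)^n\tilde Q_q\psi=O(q^n)$. This proves the first statement in Eq. (21).

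For the second statement, integrate Eq. (20) over $[E,E+r\sqrt q]$. The smoothed and sharp indicator functions of this interval differ by $O((1+\varepsilon\ell d)^{-2})$ at distance $d$ from its end points. By the interval bound just proved, the two sums differ by $O(1/(\ell\sqrt q))$. This completes the proof.

It follows that the number of principal components, $(\sum_jS_j)^2/\sum_jS_j^2$, is at least $c\sqrt q\,\log q$. At $k=0$, in contrast, each period contains one dominant state, built from $u_m(x)u_0(y)$. By Eq. (26) its strength is $\pi J(\xi_m)/(2\varpi\sqrt q)$ to leading order. Equation (21) shows that any fixed coupling $0<k<1$, however small, spreads this strength uniformly over the period as $q\to\infty$.

## IV. Summary

We have determined the response of the coupled quartic oscillator at large momentum transfer. An average over a shrinking window of couplings acts as an absorbing potential that vanishes on the axial orbits. This gives the mean response at each energy, with an error bound and with no cutoff on the time.

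For the plane-wave probe, the mean response is the Compton profile plus the explicit oscillating term of Eqs. (15) and (16). The intermediate structure of Ref. [11] is thus present for all $0<k<1$ and is due to the axial orbits. Its contrast falls as $q^{-1/4}$, although the ratio of the Lyapunov exponent to the orbit frequency is independent of the energy. The fading is a property of the probe, since a focused probe sees the full scar envelope at arbitrarily large $q$.

The results at infinite resolution concern the mean over the coupling. At a single coupling our resolution is $\sqrt q/\log q$, and we prove nothing about the Porter–Thomas fluctuations of individual strengths. The lower limit on the window in Eq. (12) is not claimed to be optimal. It would be interesting to find the narrowest window for which Eq. (15) remains true.
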